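# A short proof of Chen's theorem on pluricanonical pencils of threefolds

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of M. Chen's bounds for the invariants of a threefold of general type whose $m$-canonical image is a curve.

The ground field is algebraically closed of characteristic zero, and $X$ is always a smooth projective threefold of general type. Write $\phi_m$ for the rational map given by $|mK_X|$, and put $P_m(X)=h^0(mK_X)$, $p_g(X)=P_1(X)$, $q(X)=h^1(\mathcal O_X)$. The system $|mK_X|$ is *composed with a pencil* if $P_m(X)\ge 2$ and $\dim\phi_m(X)=1$. All statements below are birational, so in that case we blow up $X$ until the movable part of $|mK_X|$ is free. The Stein factorization of $\phi_m$ then gives the *derived family*
$$f:X\longrightarrow C .$$
We denote its general fiber by $F$ and the genus of the smooth curve $C$ by $b$. The main theorem of [C] is the following.

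**Theorem 0** ([C, Theorem 1]). *Suppose that $m\ge 3$ and that $|mK_X|$ is composed with a pencil. Then $b\le 1$, and:*

*(i) $q(X)\le 1$ or $p_g(X)\le 1$;*

*(ii) if $m\ge 11$, then $q(X)\le 2$;*

*(iii) if $m\ge 7$ and $p_g(X)>0$, then $q(X)\le 2$;*

*(iv) $p_g(X)$ is at most $5$ for $m=3$, at most $3$ for $m=4$, at most $2$ for $m=5,6$, and at most $1$ for $m\ge 7$;*

*(v) if $q(X)=3$, then $P_m(X)=2$ or $\dim\phi_{m+1}(X)\ge 2$.*

The proof in [C] passes through a classification into twelve types. Besides vanishing and semi-positivity, it uses Reid's plurigenus formula, Xiao's theorems on the canonical and bicanonical maps of surfaces, and plurigenus estimates extracted from Kollár's proofs in [Ko].

Parts of the theorem can now also be read off from deeper results. If $q(X)>0$, then $\phi_n$ is birational for $n\ge 7$ by Chen and Hacon [CH2], for $n=6$ by [CCJ], and for $n=5$ by [CCCJ]. Jiang and Sun [JS] treat $n=4$ when the Albanese fibers are curves. These results give (ii), (iii) and most of (v). They rest on Fourier–Mukai methods and on the pluricanonical maps of the Albanese fibers, and they do not address (iv) for regular threefolds.

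We use none of these results and make no classification. We prove the following two statements directly.

**Theorem 1.** *Suppose that $m\ge 2$ and that $|mK_X|$ is composed with a pencil. Then:*

*(a) $C\cong\mathbb P^1$;*

*(b) $(m-2)(p_g(X)-1)\le 3$;*

*(c) if $(m-1)(p_g(X)-1)\ge 2$, then $q(X)\le 1$.*

**Theorem 2.** *If $q(X)>0$, then $\dim\phi_n(X)\ge 2$ for every $n\ge 4$.*

**Corollary 3.** *Theorem 0 holds. Moreover, under its hypotheses $b=0$, and $q(X)=0$ as soon as $m\ge 4$.*

This also contains [C, Corollary 3], which gives $q(X)\le 1$ for $m\ge 82$ and $q(X)=0$ for $m\ge 143$. The bicanonical companion [C, Theorem 2] is recovered in Proposition 3.1. The contribution here is the proof, and the constants are not claimed to be new or optimal. See [Z] for recent results on generic finiteness.

The simplification comes from proving (a) first. The effective divisors contained in members of a system composed with a *rational* pencil fall into finitely many linear equivalence classes. On an irregular threefold, however, the members of $|nK_X|$, $n\ge4$, contain divisors of every class $2K_X+P$ with $P\in\operatorname{Pic}^0(X)$. This settles (ii), (iii) and (v) together, without separating any points or fibers. Parts (i) and (iv) are two cases of a single inequality, (3.3) below.

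Several ingredients are borrowed, although all the lemmas are proved here.

- The use of semi-positivity to lift sections is Kollár's technique [Ko, Corollary 4.8], also used in [C].
- The rank one subsheaf in the proof of (a) appears in [C, Lemma 2.1], and Lemma 2.2 is a standard special case of [C, Corollary 2.3].
- Lemma 2.3 is a well-known consequence of Mukai's duality [Mk]. We prove it by a Künneth argument in the style of [Mu, §8].
- The non-vanishing in Lemma 2.4 comes from the work of Chen and Hacon [CH1], [CH2]; see also [CCCJ, §2].
- Adding divisors twisted by $P$ and $-P$ is a standard way to bound plurigenera from below [HP, Lemma 2.17]. The variation of their components with $P$ is studied in [CCCJ, §4].

## 1. Preliminaries

The results recalled in 1.2–1.4 are all that Theorems 1 and 2 require beyond textbook facts.

### 1.1 Convention

For divisors $D,D'$ on $X$, write $D\preceq D'$ if $|D'-D|\neq\emptyset$.

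Let $f:X\to C$ be a fibration over a smooth curve, that is, a surjective morphism with connected fibers. For a general fiber $F$, set
$$r(D):=\operatorname{rank}\bigl(H^0(X,D)\to H^0(F,D|_F)\bigr).$$
Equivalently, $r(D)$ is the rank of the subsheaf of $f_*\mathcal O_X(D)$ generated by its global sections. A nonzero section of $D'-D$ does not vanish identically on a general fiber, so
$$D\preceq D'\ \Longrightarrow\ r(D)\le r(D').\tag{1.1}$$

### 1.2 Vanishing theorem

The threefold $X$ has a minimal model $Y$, with terminal singularities and $K_Y$ nef and big [K-M]. After blowing up $X$ we have a birational morphism $\pi:X\to Y$, and $\pi_*\omega_X^{\otimes n}=\mathcal O_Y(nK_Y)$ for $n\ge1$. Since $Y$ has rational singularities, every morphism from $X$ to an abelian variety factors through $\pi$ [Ka2, Lemma 8.1].

We need only the following case of the Kawamata–Viehweg theorem [KMM, §1-2].

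**Fact 1.1.** *If $n\ge 2$ and $N$ is a numerically trivial line bundle on $Y$, then $H^i(Y,\mathcal O_Y(nK_Y)\otimes N)=0$ for all $i>0$.*

### 1.3 Semi-positivity

**Fact 1.2** (Fujita [Fu], Kawamata [Ka1]). *For a fibration $f:X\to C$ and $n\ge 1$, the bundle $f_*\omega_{X/C}^{\otimes n}$ is nef. In particular, it admits no nonzero map to a line bundle of negative degree.*

### 1.4 Basic formulae

By the easy addition inequality, each component of a general fiber of a morphism from $X$ is a point or a variety of general type.

A surface $S$ of general type with minimal model $S_0$ has $\chi(\mathcal O_S)\ge 1$ and $P_n(S)=\chi(\mathcal O_S)+\binom n2K_{S_0}^2$ for $n\ge 2$ [BPV, Chapter VII]. Hence
$$q(S)\le p_g(S),\qquad P_n(S)\ge 2\quad(n\ge 2).\tag{1.2}$$

## 2. Lemmas

**Lemma 2.1.** *Let $f:X\to C$ be a fibration over a curve of genus $b$, and let $\Delta$ be a divisor on $C$ of degree at least $2b$. For $n\ge 1$ and a general fiber $F$, the restriction*
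$$H^0(X,nK_{X/C}+f^*\Delta)\to H^0(F,nK_F)$$
*is surjective.*

*Proof.* Put $\mathcal V=f_*\omega_{X/C}^{\otimes n}$ and $p=f(F)$. The space $H^1(\mathcal V(\Delta-p))$ is dual to $\operatorname{Hom}(\mathcal V,\mathcal O_C(K_C-\Delta+p))$, which is zero by Fact 1.2. So $H^0(\mathcal V(\Delta))$ maps onto the fiber of $\mathcal V(\Delta)$ at $p$. This fiber is $H^0(F,nK_F)$. ∎

**Lemma 2.2.** *For a fibration $f:X\to\mathbb P^1$ with general fiber $F$, one has $q(X)\le q(F)$.*

*Proof.* Let $B$ be the cokernel of $\operatorname{Alb}(F)\to\operatorname{Alb}(X)$. The map $X\to B$ contracts $F$. By the rigidity lemma it factors through a rational map $\mathbb P^1\dashrightarrow B$, so it is constant. Its image generates $B$, hence $B=0$. ∎

**Lemma 2.3.** *Let $\alpha:V\to A$ be a morphism from a projective variety to an abelian variety, and let $\mathcal F$ be a coherent sheaf on $V$ with $\alpha_*\mathcal F\ne0$. Suppose that $H^i(\mathcal F\otimes\alpha^*P)=0$ for all $i>0$ and all $P\in\operatorname{Pic}^0(A)$. Then $H^0(\mathcal F\otimes\alpha^*P)\neq0$ for all $P\in\operatorname{Pic}^0(A)$.*

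*Proof.* The number $h^0(\mathcal F\otimes\alpha^*P)=\chi(\mathcal F\otimes\alpha^*P)$ does not depend on $P$. Suppose it is zero, so that every $\mathcal F\otimes\alpha^*P$ has no cohomology at all.

Choose a very ample line bundle $H$ on $A$ with $H^0(\mathcal F\otimes\alpha^*H)\ne0$. By Serre duality, $H^{\dim A}(H^{-1})\neq0$. So, by the Künneth formula, the sheaf
$$\mathcal G=(\mathcal F\otimes\alpha^*H)\boxtimes H^{-1}$$
on $V\times A$ has nonzero cohomology.

Let $\sigma$ be the automorphism $(v,t)\mapsto(v,\alpha(v)+t)$ of $V\times A$. The sheaf $\sigma^*\mathcal G$ is a twist of $\mathrm{pr}_1^*\mathcal F$ by a line bundle, so it is flat over $A$. Its restriction to $V\times\{t\}$ is
$$\mathcal F\otimes\alpha^*(H\otimes\tau_t^*H^{-1}),$$
where $\tau_t$ is translation by $t$. Since $H\otimes\tau_t^*H^{-1}\in\operatorname{Pic}^0(A)$, this restriction has no cohomology. By base change, $R^i\mathrm{pr}_{2*}\sigma^*\mathcal G=0$ for all $i\ge0$. Thus $\sigma^*\mathcal G$, and with it $\mathcal G$, has no cohomology. This is a contradiction. ∎

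**Lemma 2.4.** *If $q(X)>0$, then $|nK_X+P|\neq\emptyset$ for all $n\ge 2$ and all $P\in\operatorname{Pic}^0(X)$.*

*Proof.* Factor the Albanese map as $X\xrightarrow{\pi}Y\xrightarrow{\alpha}A$, as in 1.2. It is not constant. So a component $G$ of a general fiber is a point, a curve of genus at least $2$, or a surface of general type. In each case $H^0(G,nK_G)\ne0$. Therefore
$$\alpha_*\mathcal O_Y(nK_Y)=(\alpha\pi)_*\omega_X^{\otimes n}\neq0 .$$
By Fact 1.1, Lemma 2.3 applies to $\mathcal O_Y(nK_Y)$. The claim follows because $\operatorname{Pic}^0(X)=(\alpha\pi)^*\operatorname{Pic}^0(A)$. ∎

## 3. Proof of the main theorems

*Proof of Theorem 1.* Since $\phi_m$ contracts $F$, we have
$$r(mK_X)=1.\tag{3.1}$$

**Step 1. The base curve.** Suppose $b\ge 2$. Then $\deg(mK_C)\ge 4b-4\ge 2b$. Lemma 2.1 with $\Delta=mK_C$ gives $r(mK_X)=P_m(F)\ge 2$, contrary to (3.1).

Suppose $b=1$, and put $\mathcal E=f_*\omega_X^{\otimes m}$. As $f$ factors through $Y$, Fact 1.1 and the Leray spectral sequence give $H^1(\mathcal E\otimes P)=0$ for all $P\in\operatorname{Pic}^0(C)$.

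By (3.1), the global sections of $\mathcal E$ generate a line bundle $\mathcal L\subset\mathcal E$. We have $h^0(\mathcal L)=h^0(\mathcal E)\ge 2$, so $\deg\mathcal L>0$ and $H^1(\mathcal L)=0$. Hence $\mathcal Q=\mathcal E/\mathcal L$ has $H^0(\mathcal Q)=0$.

On the other hand, $\mathcal Q\ne0$, because $\mathcal E$ has rank $P_m(F)\ge2$. Also $H^1(\mathcal Q\otimes P)=0$ for all $P$, because $\mathcal Q$ is a quotient of $\mathcal E$ on a curve. This contradicts Lemma 2.3 for $\alpha=\mathrm{id}_C$, and (a) is proved.

**Step 2. The bounds.** Now all fibers are linearly equivalent, and $K_{X/C}\sim K_X+2F$. If $r(D)\le1$, then containing a general fiber imposes at most one linear condition on $|D|$. So
$$r(D)\le 1,\quad h^0(D)\ge k+1\ge1\quad\Longrightarrow\quad kF\preceq D.\tag{3.2}$$

Parts (b) and (c) are trivial if $p_g(X)=0$, so let $k=p_g(X)-1\ge0$. Then $K_X\preceq mK_X$, so $r(K_X)\le 1$, and (3.2) gives $kF\preceq K_X$.

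Let $n\in\{1,2\}$. If $(m-n)k\ge 2n$, then
$$nK_{X/C}\sim nK_X+2nF\preceq nK_X+(m-n)K_X=mK_X .$$
Lemma 2.1 with $\Delta=0$, together with (1.1), now gives
$$(m-n)k\ge 2n\quad\Longrightarrow\quad P_n(F)=r(nK_{X/C})\le r(mK_X)=1.\tag{3.3}$$

For $n=2$ the conclusion contradicts (1.2). So $(m-2)k\le 3$, which is (b).

For $n=1$ the conclusion is $p_g(F)\le1$. Lemma 2.2 and (1.2) then give $q(X)\le q(F)\le p_g(F)\le 1$, which is (c). ∎

*Proof of Theorem 2.* Let $\Sigma\subset\operatorname{Pic}(X)$ be the set of classes of effective divisors $D$ such that $D\le M$ for some $M\in|nK_X|$.

For every $P\in\operatorname{Pic}^0(X)$, Lemma 2.4 provides divisors
$$D_P\in|2K_X+P|,\qquad D'_P\in|(n-2)K_X-P|.$$
Their sum lies in $|nK_X|$. So $\Sigma$ contains $2K_X+\operatorname{Pic}^0(X)$ and is infinite. In particular $P_n(X)\ge 2$, since a single divisor has only finitely many effective subdivisors.

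Suppose that $\dim\phi_n(X)=1$. By Theorem 1(a), the derived family is a fibration $f:X\to\mathbb P^1$. Every member of $|nK_X|$ has the form
$$Z+F_1+\dots+F_d,$$
where $Z$ is the fixed part, $d$ is a constant, and the $F_i$ are fibers of $f$, possibly repeated.

All but finitely many fibers are reduced and irreducible, and an effective subdivisor of such a fiber is zero or linearly equivalent to $F$. The remaining fibers and $Z$ have only finitely many effective subdivisors. Hence $\Sigma$ is finite, a contradiction. ∎

*Proof of Corollary 3.* Let $m\ge3$. Theorem 1(a) gives $b=0$.

- If $p_g(X)\ge 2$, then Theorem 1(c) gives $q(X)\le1$. This is (i).
- If $m\ge4$, then Theorem 2 with $n=m$ gives $q(X)=0$. This contains (ii) and (iii).
- Theorem 1(b) gives $p_g(X)\le 4$ for $m=3$, $p_g(X)\le 2$ for $m=4,5$, and $p_g(X)\le1$ for $m\ge 6$. This contains (iv).
- If $q(X)=3$, then Theorem 2 with $n=m+1$ gives $\dim\phi_{m+1}(X)\ge2$. This contains (v). ∎

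We finish with the bicanonical case, which contains [C, Theorem 2]. Only its last assertion needs a further input, which is also used in [C]. This is Xiao's theorem [X] that a surface of general type whose canonical system is composed with a pencil has irregularity at most $2$.

**Proposition 3.1.** *Suppose that $|2K_X|$ is composed with a pencil. Then $C\cong\mathbb P^1$, and either $q(X)\le 1$ or $p_g(X)\le 2$. If $q(X)\ge 3$, then $P_2(X)=2$ or $\dim\phi_3(X)\ge 2$.*

*Proof.* The first two assertions are Theorem 1(a) and (c) with $m=2$.

Let $q(X)\ge3$ and $P_2(X)\ge3$. By (3.1) and (3.2) we have $2F\preceq 2K_X$, so $K_{X/C}\preceq 3K_X$. By Lemma 2.1, the restriction of $|3K_X|$ to $F$ contains $|K_F|$, up to a fixed divisor. Lemma 2.2 and (1.2) give $p_g(F)\ge q(F)\ge 3$. By Xiao's theorem the canonical image of $F$ is a surface, so $\dim\phi_3(X)\ge2$. ∎
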